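# A short proof of Popier's theorem on integro-differential equations with singular terminal condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popier proved that the minimal solution of a BSDE with jumps and with a possibly infinite terminal value gives the minimal viscosity solution of the associated integro-differential equation. Under further assumptions he proved that this solution attains its terminal value. We deduce both results from one comparison principle and two explicit supersolutions. The comparison principle is proved by a Gaussian average, without the Jensen–Ishii lemma or Alexandrov's theorem. The proof also removes Popier's geometric assumptions on the singular set and weakens his condition on the absorption exponent to $q>1$.

## 1. Setting and result

Put $Q=[0,T)\times\mathbb R^d$ and $\bar Q=[0,T]\times\mathbb R^d$, and write $\xi=(t,x)$. We use $\nabla$ for derivatives in $x$ and $D$ for derivatives in $(t,x)$. Let $\lambda$ be a Lévy measure, so that $\rho(e)=1\wedge|e|$ belongs to $L^2(\lambda)$. The equation is

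$$
H[\varphi]:=\partial_t\varphi+A\varphi+f(t,x,\varphi,\sigma^{\top}\nabla\varphi,B\varphi)=0\quad\text{in }Q, \tag{1}
$$

where, with $\beta=\beta(x,e)$,

$$
\begin{aligned}
A\varphi&=b(x)\cdot\nabla\varphi+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(x)\nabla^2\varphi\big)+\int\big[\varphi(t,x+\beta)-\varphi-\nabla\varphi\cdot\beta\big]\,\lambda(de),\\
B\varphi&=\int\big[\varphi(t,x+\beta)-\varphi\big]\,\gamma(x,e)\,\lambda(de).
\end{aligned}
$$

Our hypotheses are among conditions (A), (B), (C) of [P]. The labels used there are in brackets.

**(H1)** [A1–A3] The functions $b,\sigma$ are Lipschitz, $|\beta(x,e)|\le L\rho(e)$, and $|\beta(x,e)-\beta(x',e)|\le L|x-x'|\rho(e)$.

**(H2)** [C7, C13] We have $0\le\gamma(x,e)\le\vartheta(e)$ with $\vartheta\in L^2(\lambda)$, and $|\gamma(x,e)-\gamma(x',e)|\le L|x-x'|\rho(e)^2$.

**(H3)** [C3–C6, C11, C12] The function $f(t,x,y,z,J)$ is continuous in $t$, $L$-Lipschitz in $z$ and in $J$, and nondecreasing in $J$. The function $f-Ly$ is nonincreasing in $y$. For each $R$, $f$ is $L_R$-Lipschitz in $y\in[-R,R]$, and

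$$
|f(t,x,y,z,J)-f(t,x',y,z,J)|\le\omega_R\big(|x-x'|(1+|z|)\big)\quad\text{if }|x|,|x'|,|y|\le R,
$$

where $\omega_R(0+)=0$. In particular, $f$ is jointly continuous.

**(H4)** [C2, C8, C9] The function $f^0=f(\cdot,\cdot,0,0,0)$ is nonnegative. There are constants $q,C_0,\delta>0$ and a function $a(t,x)>0$ such that

$$
f(t,x,y,0,0)\le f^0-a\,y^{1+q}\quad(y\ge0),\qquad a^{-1/q}+f^0\le m(x):=C_0\langle x\rangle^\delta,
$$

where $\langle x\rangle=(1+|x|^2)^{1/2}$.

**(H5)** [B1, B3] The terminal function $g:\mathbb R^d\to[0,\infty]$ is continuous.

### Viscosity solutions

The number $H[\varphi](\xi)$ depends only on the values of $\varphi$ near $K_\xi=\{t\}\times\{x':|x'-x|\le L\}$. We say that $\varphi\in C^2(\mathbb R^{1+d})$ *touches $w$ from above at* $\xi\in Q$ if $\varphi(\xi)=w(\xi)$ and $\varphi\ge w$ on a neighbourhood of $K_\xi$ in $Q$.

A *subsolution* is a locally bounded, upper semicontinuous (usc) function on $Q$ such that $H[\varphi](\xi)\ge0$ at every such contact. A *supersolution* is locally bounded and lower semicontinuous (lsc), with $H[\varphi](\xi)\le0$ at every contact from below. A function $v$ is a *solution* if its usc envelope $v^*$ is a subsolution and its lsc envelope $v_*$ is a supersolution.

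The definition in [P] tests only global contacts, so a solution in our sense is a solution in that sense. For nonnegative supersolutions the two definitions agree, by (R1) below.

### The function $u$

Let $W$ be a Brownian motion and $\tilde\mu$ an independent compensated Poisson measure of intensity $\lambda(de)\,ds$. We work in the filtration they generate. Let $X=X^{t,x}$ solve

$$
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s+\int\beta(X_{s-},e)\,\tilde\mu(ds,de),\qquad X_t=x.
$$

Put $f_n=f-(f^0-n)^+$, and let $Y=Y^{n,t,x}$ be the bounded solution of

$$
\begin{aligned}
-dY_s&=f_n\Big(s,X_s,Y_s,Z_s,\int U_s(e)\gamma(X_s,e)\lambda(de)\Big)ds-Z_s\,dW_s-\int U_s(e)\,\tilde\mu(ds,de),\\
Y_T&=g(X_T)\wedge n.
\end{aligned}\tag{2}
$$

As in [KP] and [P], the minimal solution of the singular BSDE is $Y^{t,x}=\lim_nY^{n,t,x}$. Set

$$
u_n(t,x)=Y_t^{n,t,x},\qquad u(t,x)=Y^{t,x}_t=\lim_n u_n(t,x).
$$

**Theorem.** *Assume (H1)–(H5).*

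**(a)** *There is $K$ such that $0\le u\le K(T-t)^{-1/q}m(x)$ on $Q$. The function $u$ is a viscosity solution of (1), and*

$$
\liminf_{(t,x)\to(T,x_0)}u(t,x)\ge g(x_0)\qquad\text{for all }x_0\in\mathbb R^d. \tag{3}
$$

**(b)** *Every nonnegative viscosity solution, or supersolution, $v$ that satisfies (3) has $v\ge u$ on $Q$.*

**(c)** *If $q>1$, then $u(t,x)\to g(x_0)$ as $(t,x)\to(T,x_0)$, for every $x_0\in\mathbb R^d$.*

## 2. Previous results and what is new

Parts (a) and (b) are Theorem 1 of [P], which extends the Brownian case [P06]. Theorem 2 of [P] is the conclusion of (c) under two further assumptions:

- For some $\ell>1$ with $\vartheta\in L^{\ell/(\ell-1)}(\lambda)$, one has $2/q+2(1-1/\ell)<1$. This forces $q>2$.
- The set $\{g=\infty\}$ has a compact $C^2$ boundary and is invariant under the jumps, and jumps from its boundary land uniformly inside it. This is condition (D) of [P].

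I know of no other proof of these theorems in this generality. Cacitti-Holland, Denis and Popier have since studied continuity at time $T$ further. In [CDP1] they use Malliavin calculus. In [CDP2], which I cite from memory, they show that jumps can destroy continuity and that $q=1$ is critical. I claim no priority for that threshold.

The new contribution is the proof, together with the generality of (c).

| Step | In [P] | Here |
|---|---|---|
| Bound on $u$ | The a priori estimate for singular BSDEs of [KP] | The supersolution $K(T-t)^{-1/q}m$ |
| Minimality | The nonlocal Jensen–Ishii lemma of [BI], which rests on Jensen's lemma and Alexandrov's theorem, and a second definition of solution that separates small and large jumps | Two elementary lemmas, after which one inequality controls the diffusion and all the jumps |
| Terminal value | Weighted estimates for $(Z,U)$ and a geometric lemma from [P16], Itô localisation, a relaxed terminal condition, and a theorem of Barles | One more explicit supersolution |

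The passage to the limit and the comparison estimates, which [P] leaves to the reader, are written out here. We use no theorem on viscosity solutions or on singular BSDEs. Apart from Itô calculus, the only outside input is the $L^2$ theory of Lipschitz SDEs and BSDEs, stated in the Appendix. The separate regularity results of [P, §3] are not discussed.

Several ingredients are classical. Doubling of variables and the stability argument are as in [CIL]. Lemma 1 uses the double convolution of Lasry and Lions [LL], as in Bernard's proof of Ilmanen's insertion lemma [B]. Squeezed test functions and synchronous coupling appear in [DFKN], where the test functions are obtained by a Jensen perturbation. Lemma 2, a variant of the classical derivation of mean value inequalities from the maximum principle, is what lets us avoid that step.

## 3. Preliminaries

We start from the Feynman–Kac formula for bounded data, due to Barles, Buckdahn and Pardoux [BBP]. They assume $\gamma\le C\rho$, so the Appendix recalls the proof under (H2).

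**Proposition 1.** *Each $u_n$ is bounded and continuous on $\bar Q$, with $0\le u_n\le u_{n+1}$ and $u_n(T,\cdot)=g\wedge n$. It is a viscosity solution of (1) with $f_n$ in place of $f$.*

Since $f_n\le f$, each $u_n$ is a subsolution of (1) itself. We also need four simple remarks.

**(R1) Cut-off.** Suppose that $w\le c$ for a constant $c$, and that $\varphi$ touches $w$ from above at $\xi$. Replace $\varphi$ by $\chi\varphi+(1-\chi)c$, where $0\le\chi\le1$ is smooth, equal to $1$ near $K_\xi$, and supported close to $K_\xi$. This leaves $H[\varphi](\xi)$ unchanged. The new function is constant outside a compact set and lies above $w$ on all of $Q$. The same works from below.

**(R2) Continuity.** Suppose that $\xi_i\to\xi$ and $\varphi_i\to\varphi$ in $C^1_{\rm loc}$, with $D^2\varphi_i$ locally bounded uniformly in $i$. Then every term of $H[\varphi_i](\xi_i)$ other than the trace term converges to the corresponding term for $\varphi$ at $\xi$. This follows by dominated convergence, since the two integrands are bounded by $C\rho^2$ and $C\rho\vartheta$. If $\varphi_i\to\varphi$ in $C^2_{\rm loc}$, the trace term converges too.

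**(R3) Weights.** Put $M\varphi=|A\varphi|+L|\sigma^\top\nabla\varphi|+L|B\varphi|$. This operator is sublinear. The coefficients $b,\sigma$ grow at most linearly and $|\beta|\le L\rho$, so Taylor's formula gives

$$
|\nabla^i\varphi|\le c\,\langle x\rangle^{\nu-i}\ \ (i=1,2)\quad\Longrightarrow\quad M\varphi\le C_\nu\,c\,\langle x\rangle^\nu .
$$

**(R4) Smooth supersolutions.** If $0\le v\in C^2(Q)$, then (H3) and (H4) give

$$
H[v]\le\partial_tv+Mv+m-m^{-q}v^{1+q}. \tag{4}
$$

If $H[v]\le0$, then $v$ is a viscosity supersolution. Indeed, at a contact from below we have $\nabla(v-\varphi)=0$, while $\partial_t(v-\varphi)$, $A(v-\varphi)$ and $B(v-\varphi)$ are nonnegative. Hence $H[\varphi]\le H[v]$ there.

## 4. The comparison principle

Write $C^{1,1}$ for the functions with globally Lipschitz gradient. Lemma 1 produces test functions of this class, and Lemma 2 allows us to use them.

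**Lemma 1.** *Let $\|\cdot\|$ be a Euclidean norm on $\mathbb R^N$. Let $w_0:\mathbb R^N\to[-\infty,\infty)$ and $v_0:\mathbb R^N\to(-\infty,\infty]$ vanish at $0$ and satisfy $w_0(h)-v_0(k)\le\|h-k\|^2$ for all $h,k$. Then there are $w_2,v_2\in C^{1,1}$ with $w_0\le w_2\le v_2\le v_0$ and $|w_2|,|v_2|\le6\|\cdot\|^2$, such that*

$$
w_2(h)-v_2(k)\le3\|h-k\|^2\qquad\text{for all }h,k. \tag{5}
$$

*Proof.* Define

$$
\begin{aligned}
w_1(h)&=\sup_i\big[w_0(i)-3\|h-i\|^2\big],&\qquad w_2(h)&=\inf_j\big[w_1(j)+6\|h-j\|^2\big],\\
v_1(k)&=\inf_{i}\big[v_0(i)+3\|k-i\|^2\big],& v_2(k)&=\sup_j\big[v_1(j)-6\|k-j\|^2\big].
\end{aligned}
$$

The definitions give $w_0\le w_2\le w_1$ and $v_1\le v_2\le v_0$. From

$$
\|i-i'\|^2\le3\big(\|i-h\|^2+\|h-k\|^2+\|k-i'\|^2\big)
$$

we get $w_1(h)\le v_1(k)+3\|h-k\|^2$. This proves (5), and $w_2\le v_2$ follows on taking $h=k$.

The function $w_1+3\|\cdot\|^2$ is a supremum of affine functions, so it is convex. It is nonnegative, as the choice $i=0$ shows. Therefore

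$$
w_2(h)+6\|h\|^2=\inf_j\Big[\big(w_1(j)+3\|j\|^2\big)+3\|j-2h\|^2\Big]
$$

is nonnegative, and it is convex because the bracket is jointly convex in $(h,j)$. By symmetry, $-6\|\cdot\|^2\le w_2\le v_2\le6\|\cdot\|^2$.

Also $w_2-6\|\cdot\|^2$ is concave, being an infimum of affine functions. The mollifications of $w_2$ therefore have uniformly bounded Hessians, so $w_2\in C^{1,1}$. The same holds for $v_2$. ∎

For $\varphi\in C^{1,1}(\mathbb R^{1+d})$, every term of $H[\varphi]$ makes sense pointwise except the trace term. For $s>0$, define $A_s$ and $H_s$ by replacing that term with

$$
\mathcal D_s\varphi(t,x)=\frac1s\,\mathbb E\big[\varphi(t,x+\sigma(x)W_s)-\varphi(t,x)\big].
$$

**Lemma 2.** *In this lemma $f$ may be any continuous function. Let $w:\bar Q\to[-\infty,\infty)$ be usc and a subsolution on $Q$. If $\varphi\in C^{1,1}$ satisfies $\varphi\ge w$ on $\bar Q$, with equality at $\xi\in Q$, then*

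$$
\liminf_{s\downarrow0}H_s[\varphi](\xi)\ge0 .
$$

*Symmetrically, $\limsup_{s\downarrow0}H_s[\varphi](\xi)\le0$ at such a contact from below with a supersolution that is lsc on $\bar Q$.*

*Proof.* Write $\xi=(t,x)$ and let $0<s\le1$. Constants do not depend on $s$. Let $W'$ be a Brownian motion in $\mathbb R^{1+d}$ independent of $W$, and put

$$
\varphi_r(\zeta)=\mathbb E\,\varphi\big(\zeta+(0,\sigma(x)W_r)+\sqrt s\,W'_r\big),\qquad 0\le r\le s .
$$

The increments are centred and $D\varphi$ is Lipschitz, so

$$
|\varphi_r-\varphi|\le Cs,\qquad|D\varphi_r-D\varphi|\le C\sqrt s,\qquad c:=\frac{\varphi_s(\xi)-\varphi(\xi)}s=\mathcal D_s\varphi(\xi)+O(s).
$$

In particular $|c|\le C$. For $r>0$ the Gaussian is nondegenerate. Thus $\varphi_r$ is smooth, $|D^2\varphi_r|\le C$, and the heat equation gives

$$
\partial_r\varphi_r=\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(x)\nabla^2\varphi_r\big)+O(s). \tag{6}
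$$

We now maximise over the smoothing time as well as over the point. The function

$$
\Psi(r,\zeta)=w(\zeta)-\varphi_r(\zeta)+cr-\sqrt s\,|\zeta-\xi|^2
$$

is usc on $[0,s]\times\bar Q$ and satisfies

$$
\Psi(r,\zeta)\le Cs-\sqrt s\,|\zeta-\xi|^2,\qquad\Psi(0,\cdot)\le0=\Psi(s,\xi).
$$

So it has a maximum point $(r,\zeta)$ with $r>0$. At this point $0\le\Psi\le Cs$ and $|\zeta-\xi|^2\le C\sqrt s$. The left derivative of $\Psi$ in $r$ is nonnegative there, which means

$$
\partial_r\varphi_r(\zeta)\le c. \tag{7}
$$

For small $s$ we have $\zeta\in Q$, and the smooth function

$$
\Phi=\varphi_r+\sqrt s\,|\cdot-\xi|^2+\Psi(r,\zeta)-cr
$$

touches $w$ from above at $\zeta$. Hence $H[\Phi](\zeta)\ge0$.

As $s\to0$, we have $\zeta\to\xi$ and $\Phi\to\varphi$ in $C^1_{\rm loc}$, and $D^2\Phi$ stays bounded. By (6) and (7), the trace term of $H[\Phi](\zeta)$ is at most $\mathcal D_s\varphi(\xi)+o(1)$. The other terms converge by (R2). Therefore $0\le H_s[\varphi](\xi)+o(1)$.

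For a supersolution $v$, apply this to $-v$ and the generator $-f(t,x,-y,-z,-J)$. ∎

**Proposition 2 (comparison).** *Let $w$ be bounded and continuous on $\bar Q$ and a subsolution on $Q$. Let $v:\bar Q\to[0,\infty]$ be lsc and a supersolution on $Q$. If $w(T,\cdot)\le v(T,\cdot)$, then $w\le v$.*

*Proof.* Suppose not.

**Step 1: a strict subsolution.** Let $\theta=e^{\Lambda(T-t)}\langle x\rangle^2$. By (R3), we can choose $\Lambda$ so that $\partial_t\theta+M\theta+L\theta\le-1$. The usc function $(w-v)/\theta$ is at most $\sup|w|/\theta$, which vanishes at infinity. It therefore attains a maximum $\kappa>0$ on $\bar Q$.

Put $\tilde w=w-\kappa\theta$. Then $\max_{\bar Q}(\tilde w-v)=0$, and $\tilde w<v$ at $t=T$. By (H3), $H[\varphi+\kappa\theta]\le H[\varphi]-\kappa$ for every $\varphi\in C^2$. So $\tilde w$ is a subsolution for the generator $f-\kappa$.

**Step 2: doubling the variables.** For each integer $\eta\ge1$, choose $\alpha\ge\eta$ so large that

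$$
|f(t,x,y,z,J)-f(t',x,y,z,J)|\le\frac1\eta\quad\text{if }\alpha|t-t'|^2\le1\text{ and }|(x,y,z,J)|\le\eta^2. \tag{8}
$$

Put $\|(t,x)\|^2=\alpha t^2+\eta|x|^2$. Let $\xi=(t,x)$ and $\xi'=(t',x')$ maximise $\tilde w(\xi)-v(\xi')-\|\xi-\xi'\|^2$ over $\bar Q\times\bar Q$. The maximum is nonnegative, so

$$
0\le v(\xi')+\|\xi-\xi'\|^2\le\tilde w(\xi)\le\sup w-\kappa\theta(\xi).
$$

Hence $\xi$ and $\xi'$ tend to a common limit $\bar\xi$ along a subsequence $\eta\to\infty$, to which we restrict. Moreover,

$$
\limsup\big[v(\xi')+\|\xi-\xi'\|^2\big]\le\tilde w(\bar\xi)\le v(\bar\xi)\le\liminf v(\xi').
$$

It follows that $\tilde w(\bar\xi)=v(\bar\xi)$, so $\bar\xi\in Q$, and that

$$
\alpha|t-t'|^2+\eta|x-x'|^2\to0,\qquad\tilde w(\xi)-v(\xi')\to0. \tag{9}
$$

From now on $\eta$ is large, so that $\xi,\xi'\in Q$. Constants do not depend on $\eta$ or $s$.

**Step 3: test functions.** Put $p=2\eta(x-x')$ and $P=(2\alpha(t-t'),p)$. Define

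$$
w_0(h)=\tilde w(\xi+h)-\tilde w(\xi)-P\cdot h,\qquad v_0(k)=v(\xi'+k)-v(\xi')-P\cdot k,
$$

with the convention that $\tilde w=-\infty$ and $v=+\infty$ outside $\bar Q$. The maximality of $(\xi,\xi')$ says exactly that $w_0(h)-v_0(k)\le\|h-k\|^2$. Take $w_2,v_2$ from Lemma 1 and set

$$
\varphi(\xi+h)=\tilde w(\xi)+P\cdot h+w_2(h),\qquad\psi(\xi'+k)=v(\xi')+P\cdot k+v_2(k).
$$

Then $\varphi\ge\tilde w$ with equality at $\xi$, and $\psi\le v$ with equality at $\xi'$. Also $D\varphi(\xi)=D\psi(\xi')=P$. Lemma 2 gives

$$
\kappa\le\liminf_{s\downarrow0}\big(H_s[\varphi](\xi)-H_s[\psi](\xi')\big). \tag{10}
$$

**Step 4: estimates.** The time derivatives in (10) cancel. Write $\beta=\beta(x,e)$ and $\beta'=\beta(x',e)$. By (5) and (H1),

$$
\begin{aligned}
A_s\varphi(\xi)-A_s\psi(\xi')
&=p\cdot\big(b(x)-b(x')\big)+\frac1s\,\mathbb E\big[w_2(0,\sigma(x)W_s)-v_2(0,\sigma(x')W_s)\big]\\
&\qquad+\int\big[w_2(0,\beta)-v_2(0,\beta')\big]\,\lambda(de)\\
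&\le C\eta|x-x'|^2 .
\end{aligned}
$$

The increments that occur in $B\varphi(\xi)$ and $B\psi(\xi')$ are

$$
\Delta=p\cdot\beta+w_2(0,\beta),\qquad\Delta'=p\cdot\beta'+v_2(0,\beta').
$$

Lemma 1 gives $\Delta-\Delta'\le C\eta|x-x'|^2\rho$ and $|\Delta'|\le C\eta\rho$. Since $w_0\le w_2\le v_0$, we also have

$$
\tilde w(t,x+\beta)-\tilde w(\xi)\le\Delta\le v(t',x'+\beta)-v(\xi').
$$

Thus $|\Delta|\le C$, because $v$ is locally bounded on $Q$ and $\bar\xi\in Q$. By (H2),

$$
\begin{aligned}
B\varphi(\xi)-B\psi(\xi')&=\int\Big[(\Delta-\Delta')\gamma(x',e)+\Delta\big(\gamma(x,e)-\gamma(x',e)\big)\Big]\lambda(de)\\
&\le C\eta|x-x'|^2+C|x-x'|.
\end{aligned}\tag{11}
$$

It remains to bound from above

$$
f\big(t,x,\tilde w(\xi),\sigma(x)^\top p,B\varphi(\xi)\big)-f\big(t',x',v(\xi'),\sigma(x')^\top p,B\psi(\xi')\big).
$$

Change the arguments one at a time, from the last to the first. By (H3) and (9), each change contributes at most $o(1)$ as $\eta\to\infty$:

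- For $J$, use (11) and the fact that $f$ is Lipschitz and nondecreasing in $J$.
- For $z$, use $|(\sigma(x)-\sigma(x'))^\top p|\le C\eta|x-x'|^2$.
- For $y$, the two values are bounded and their difference tends to $0$.
- For $x$, use $|x-x'|(1+|\sigma(x')^\top p|)\le|x-x'|+C\eta|x-x'|^2$.
- For $t$, use (8), since the other arguments are now $O(\eta)$.

These bounds do not depend on $s$. So (10) gives $\kappa\le o(1)$, a contradiction. ∎

## 5. Proof of the theorem

Write $\tau=T-t$. By Proposition 1, $u=\sup_nu_n$ is nonnegative and lsc on $\bar Q$, and $u(T,\cdot)=g$. This gives (3).

### Minimality

Let $v$ be as in (b), and let $v_*$ be the lsc envelope on $\bar Q$ of its restriction to $Q$. Then $v_*(T,\cdot)\ge g\ge u_n(T,\cdot)$. Proposition 2 gives $u_n\le v_*\le v$ on $Q$ for every $n$. This proves (b).

### The upper bound

Take $v=K\tau^{-1/q}m$. By (R3), $Mv\le Cv$ with $C$ independent of $K$. So (4) gives

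$$
H[v]\le\frac v\tau\Big(\frac1q+CT+\frac{T^{1+1/q}}K-K^q\Big)\le0
$$

for large $K$. Since $v\to\infty$ as $t\to T$, uniformly in $x$, part (b) yields $u\le v$. In particular, $u$ is locally bounded on $Q$.

### The equation

Let $\varphi$ touch $u^*$ from above, or $u_*=u$ from below, at $\xi\in Q$. Let $N\subset Q$ be a compact neighbourhood of $K_\xi$ in $Q$ on which the contact inequality holds. Fix $\varepsilon>0$.

*Contact from above.* Put $\varphi_\varepsilon=\varphi+\varepsilon|\cdot-\xi|^2$. Let $c_n=\max_N(u_n-\varphi_\varepsilon)$, attained at $\xi_n$. Then $c_n\uparrow\sup_N(u-\varphi_\varepsilon)=0$ and $c_n\le-\varepsilon|\xi_n-\xi|^2$. Hence $\xi_n\to\xi$.

*Contact from below.* Put $\varphi_\varepsilon=\varphi-\varepsilon|\cdot-\xi|^2$. Let $c_n=\min_N(u_n-\varphi_\varepsilon)$, attained at $\xi_n$. The sequence $c_n$ is nondecreasing and nonpositive. Any cluster point $\bar\xi$ of $(\xi_n)$ satisfies $(u_k-\varphi_\varepsilon)(\bar\xi)\le\lim c_n$ for each $k$. Letting $k\to\infty$ gives

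$$
\varepsilon|\bar\xi-\xi|^2\le(u-\varphi_\varepsilon)(\bar\xi)\le\lim c_n\le0 .
$$

So again $\xi_n\to\xi$ and $c_n\to0$.

In both cases, for large $n$, the function $\varphi_\varepsilon+c_n$ touches $u_n$ at $\xi_n$, and $f_n=f$ over $N$. By Proposition 1, $H[\varphi_\varepsilon+c_n](\xi_n)$ has the required sign. Let $n\to\infty$ and then $\varepsilon\to0$, using (R2). This completes (a).

### The terminal value

Let $q>1$. By (3) we may assume that $g(x_0)<\infty$. Fix a number $G>g(x_0)$ and an integer $j$ so large that

$$
\varepsilon:=1-\frac1q-\frac2j>0 .
$$

Let $\chi\ge0$ be smooth, with compact support in the open set $\{g<G\}$ and with $\chi(x_0)>0$. Put

$$
S=q\tau+\chi(x)^j,\qquad V=S^{-1/q}.
$$

Then $\partial_tV=V^{1+q}$, which will cancel against the absorption term in (4).

The spatial terms produce only an error that is integrable in time. Indeed, $\chi\le S^{1/j}$ gives $|\nabla S|\le CS^{1-1/j}$ and $|\nabla^2S|\le CS^{1-2/j}$. Hence

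$$
|\nabla^iV|\le CS^{-1/q-i/j}\le C\tau^{\varepsilon-1}\qquad(i=0,1,2).
$$

Since $\nabla V$ vanishes outside the support of $\chi$, (R3) gives $M(mV)\le C\tau^{\varepsilon-1}m$.

Now take

$$
v=G+m(x)\big(V(t,x)+h(\tau)\big),
$$

with $h\ge0$ to be chosen. We have $m^{-q}v^{1+q}\ge mV^{1+q}=m\,\partial_tV$. So (4) gives

$$
H[v]\le m\,\big(-h'+C_1h+C_1\tau^{\varepsilon-1}\big),
$$

with $C_1$ independent of $h$. The right side vanishes for

$$
h(\tau)=C_1\int_0^\tau e^{C_1(\tau-s)}s^{\varepsilon-1}\,ds,
$$

and $h(0+)=0$ because $\varepsilon>0$.

Thus $v$ is a supersolution. It extends to a continuous map $\bar Q\to[0,\infty]$ with $v(T,\cdot)=G+m\chi^{-j/q}$. This terminal value is at least $g$: it is infinite where $\chi=0$, and $g<G$ elsewhere. By (b), $u\le v$, so

$$
\limsup_{(t,x)\to(T,x_0)}u(t,x)\le G+m(x_0)\,\chi(x_0)^{-j/q}.
$$

We may take $\chi(x_0)$ arbitrarily large and $G$ arbitrarily close to $g(x_0)$. Together with (3), this proves (c). ∎

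**Remark (the condition $q>1$ is needed; compare [CDP2]).** Take $d=1$, $\lambda=\delta_1$, $b=\beta=1$, $\sigma=\gamma=0$ and $f=-y|y|^q$. Then $X$ is a Poisson process started at $x$. Let $g(0)=0$ and $g=\infty$ on $[1,\infty)$.

For $x\ge1$ we have $u_n=y_n(\tau):=(q\tau+n^{-q})^{-1/q}$. The function $z_n(\tau)=u_n(T-\tau,0)$ solves

$$
z_n'=y_n-z_n-z_n^{1+q},\qquad z_n(0)=0 .
$$

If $u(T-\tau,0)\le1$ for $0\le\tau\le\tau_0$, then $\int_0^{\tau_0}y_n\,d\tau\le1+2\tau_0$ for all $n$. This is impossible when $q\le1$, so (c) fails for every such $q$.

## Appendix: proof of Proposition 1

This is the standard argument, and it involves only bounded data. We use two facts from the Lipschitz theory [BBP, §§1–2].

1. With $X^{t,x}_s=x$ for $s\le t$, we have $\mathbb E\sup_s|X_s^{t',x'}-X_s^{t,x}|^2\to0$ as $(t',x')\to(t,x)$. The solution also depends continuously in $L^2$ on a random initial value.

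2. A BSDE with square-integrable data, and with a driver $F$ that is uniformly Lipschitz in $(y,z,U)$ for $U\in L^2(\lambda)$, has a unique square-integrable solution. Two such equations satisfy
$$
\mathbb E\sup_s|Y_s-Y'_s|^2\le C\,\mathbb E\Big[|Y_T-Y'_T|^2+\int_0^T|(F-F')(s,Y_s,Z_s,U_s)|^2ds\Big].
$$

In (2), replace the argument $y$ of $f_n$ by its projection on $[-R,R]$, where $R\ge(n+1)(T+1)$. By (H2) and (H3) the driver is now Lipschitz. Let $(Y,Z,U)$ be the solution.

*Linearisation.* Let $(Y',Z',U')$ solve the same equation with another terminal value and with a bounded process $d_s$ added to the driver. Write hats for the differences $Y'-Y$, $Z'-Z$ and $U'-U$. The difference of the drivers is

$$
d_s+a^1_s\hat Y_s+a^2_s\cdot\hat Z_s+a^3_s\int\hat U_s(e)\gamma(X_s,e)\,\lambda(de),
$$

with bounded predictable difference quotients $a^i$, and $a^3\ge0$. Let $\Gamma_t=1$ and

$$
d\Gamma_s=\Gamma_{s-}\Big(a_s^1\,ds+a_s^2\cdot dW_s+\int a_s^3\gamma(X_{s-},e)\,\tilde\mu(ds,de)\Big).
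$$

Since $0\le a^3\gamma\le L\vartheta\in L^2(\lambda)$, we have $\Gamma>0$ and $\mathbb E\sup_s\Gamma_s^2<\infty$. Itô's formula gives

$$
\Gamma_s\hat Y_s=\mathbb E\Big[\Gamma_{s'}\hat Y_{s'}+\int_s^{s'}\Gamma_r\,d_r\,dr\ \Big|\ \mathcal F_s\Big],\qquad t\le s\le s'\le T. \tag{12}
$$

*Bounds and monotonicity.* By (H4), $f_n(\cdot,0,0,0)\ge0$, and $f_n(\cdot,y,0,0)\le n$ for $y\ge0$. Applying (12) to $Y'=0$ and to $Y'_s=n(1+T-s)$ gives $0\le Y\le n(T+1)$. So the projection is inactive. As $R$ can be arbitrarily large, $Y$ is the unique bounded solution of (2). Taking $Y'=Y^{n+1,t,x}$ in (12) gives monotonicity in $n$.

*Continuity and the Markov property.* The variable $Y_t$ is $\mathcal F_t$-measurable and depends only on the noise after time $t$, so it is deterministic. Extend the driver by zero before $t$, so that $u_n(t,x)=Y_0$. Facts 1 and 2 and dominated convergence show that $u_n$ is continuous. The dominating function is $C(1+|Z|^2+\|U\|_{L^2(\lambda)}^2)$.

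If the system is started at time $s$ from an $\mathcal F_s$-measurable variable $X_s$ with finitely many values, uniqueness gives $Y_s=u_n(s,X_s)$. By the same estimates, this identity extends to $X_s=X_s^{t,x}$.

*The viscosity property.* Let $\varphi$ touch $u_n$ from above at $(t,x)\in Q$. By (R1), we may assume that $\varphi\ge u_n$ on $Q$ and that $\varphi$ is constant outside a compact set. Let $H^n$ be the operator (1) with the projected generator $f_n$. Then $H^n[\varphi]$ is bounded and continuous.

By Itô's formula, (12) applies to $Y'_s=\varphi(s,X_s)$ with $d_s=-H^n[\varphi](s,X_s)$. Here $\hat Y_t=0$ and $\hat Y\ge0$, so

$$
\mathbb E\int_t^{s'}\Gamma_r\,H^n[\varphi](r,X_r)\,dr\ge0 .
$$

Divide by $s'-t$ and let $s'\downarrow t$. This gives $H^n[\varphi](t,x)\ge0$, and the projection is inactive at the contact point. Contacts from below are symmetric. ∎
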